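\documentclass[12pt,aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Vacuum spacetimes with vector torsion and a Birkhoff theorem\\
in the model of dS gauge theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the model of de Sitter gauge theory of gravity, a spherically symmetric
vacuum with nonzero vector torsion must be conformally flat. It need not be
assumed static or of constant curvature scalar. The conformally flat vacua with
vector torsion are classified without any symmetry assumption. They form two
families. In the first the metric is de Sitter and the torsion vector is
$d\ln\psi$, with $\psi$ any positive solution of a linear Klein--Gordon
equation. The second is given by elliptic functions and contains all the
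remaining empty homogeneous and isotropic universes with parity-even torsion.
De Sitter spacetime is also shown to be the only Einstein space that carries
nonzero vector torsion. The two uniqueness results of Huang and Ma follow as
special cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The accelerating expansion of the universe \cite{SN} gives a reason to study
theories of gravity built on the de Sitter (dS) group. One such model, called dS
gravity below, takes the Yang--Mills action of an $\mathfrak{so}(1,4)$
connection as the gravitational action \cite{dSG,Guo}. It contains one length
$R$, with $\Lambda=3/R^2$, and its torsion is dynamical.

The torsion-free vacua of the model are the Einstein spaces with cosmological
constant $\Lambda$ \cite{HTWG,HM2}. For vacua with torsion, Huang and Ma
\cite{HM} obtained two uniqueness results. An empty homogeneous and isotropic
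universe with nonzero parity-even torsion has a dS metric, \emph{if its curvature
scalar is constant}. A spherically symmetric vacuum with nonzero vector torsion
has a dS metric, \emph{if it is static} and the areal radius is a coordinate.
The second derivation divides by the time component of the torsion vector, so it
does not cover purely radial torsion. In both cases the Hubble constant is
$H=1/2R$. The same authors later found a static dS solution with tensor torsion
\cite{HM3}. The cosmological equations have been studied numerically and through
their critical points \cite{HZG,AoLi}. Lu and Huang \cite{LH} asked whether the
Schwarzschild--dS metric can carry torsion, and examined static fields in the
weak field approximation. Birkhoff theorems are known for several families of
quadratic Poincar\'e gauge theories \cite{RY,Obukhov}. Their conclusion is that
the torsion vanishes, which by \cite{HM} is false in dS gravity.

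The torsion in both results of \cite{HM} is of trace-vector type. In this paper
we keep that hypothesis and remove the others. We prove that a spherically
symmetric vacuum, with arbitrary time dependence, is either torsion-free or
conformally flat (Theorem~\ref{thB}). With no symmetry assumed, we find all the
Einstein vacua (Theorem~\ref{thE}) and all the conformally flat vacua
(Theorem~\ref{thC}) with nonzero vector torsion. Together these theorems give
the general spherically symmetric solution and the general homogeneous and
isotropic one. They also answer the question of \cite{LH} in the negative for
vector torsion.

Section II recalls the model, and Sec.~III reduces its equations for a general
vector torsion. The Einstein spaces are treated in Sec.~IV, the conformally flat
spacetimes in Sec.~V, and spherical symmetry in Sec.~VI. Some remarks close the
paper. One step of the proof of the Birkhoff theorem is placed in the Appendix.

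\section{De Sitter gauge theory of gravity}

We use the signature $(-,+,+,+)$, opposite to that of \cite{HM}, and set $R=1$.
Spacetime is connected and all fields are smooth. The dS connection consists of
a Lorentz connection $\omega^{ab}{}_\mu$ and a coframe
$\vartheta^a=e^a_\mu dx^\mu$. Its curvature consists of the torsion
$T^a{}_{\mu\nu}$ and
\begin{equation}
\cF^{ab}{}_{\mu\nu}=F^{ab}{}_{\mu\nu}-e^{ab}{}_{\mu\nu},\qquad
e^{ab}{}_{\mu\nu}=e^a_\mu e^b_\nu-e^a_\nu e^b_\mu ,
\end{equation}
where $F^{ab}{}_{\mu\nu}$ is the curvature of $\omega$. The curvature scalar is
$F=F^{ab}{}_{\mu\nu}e_a^\mu e_b^\nu$. It equals $12$ for the torsion-free dS
space of radius $1$. Up to a constant factor the action is $\int d^4x\,e\,L$,
with
\begin{equation}
L=\tfrac14\cF_{ab\mu\nu}\cF^{ab\mu\nu}+\tfrac12T_{a\mu\nu}T^{a\mu\nu}.
\end{equation}
Varying the coframe and the connection gives the vacuum Einstein-like and
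Yang-like equations,
\begin{align}
2D_\nu T_a{}^{\mu\nu}-2\cF_{ab}{}^{\mu\nu}e^b_\nu&=\Theta_a{}^\mu,\label{Ein}\\
D_\nu\cF_{ab}{}^{\mu\nu}+T_a{}^\mu{}_b-T_b{}^\mu{}_a&=0.\label{Yang}
\end{align}
Here $D$ acts by the Christoffel symbols on Greek indices and by $\omega$ on
Latin ones. The gravitational stress-energy tensor
\begin{equation}
\Theta_{\mu\nu}=\cF_{cd\mu\lambda}\cF^{cd}{}_\nu{}^\lambda
+2T_{c\mu\lambda}T^c{}_\nu{}^\lambda-Lg_{\mu\nu}
\end{equation}
is symmetric and trace-free.

The Levi-Civita derivative, scalar curvature, Weyl tensor and Schouten tensor of
$g$ are written $\nabla$, $\cR$, $W$ and
$P=\frac12({\rm Ric}-\frac16\cR g)$. For a symmetric tensor $X$, we write
$X^\circ$ for its trace-free part and
$(W\circ X)_{\mu\nu}=W_{\mu\kappa\nu\lambda}X^{\kappa\lambda}$.

\section{Field equations for vector torsion}

A vector torsion is determined by a 1-form $V$:
\begin{equation}
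T^a{}_{\mu\nu}=e^a_\mu V_\nu-e^a_\nu V_\mu .
\end{equation}
The connection is then the Levi-Civita one plus $e^a_\mu V^b-e^b_\mu V^a$. This
is the semi-symmetric metric connection, whose curvature is \cite{Yano}
\begin{gather}
F_{ab\mu\nu}=W_{ab\mu\nu}+e_{a\mu}\tilde P_{\nu b}-e_{a\nu}\tilde P_{\mu b}
-e_{b\mu}\tilde P_{\nu a}+e_{b\nu}\tilde P_{\mu a},\label{curv}\\
\tilde P_{\mu\nu}=P_{\mu\nu}-\nabla_\mu V_\nu+V_\mu V_\nu-\tfrac12V^2g_{\mu\nu}.
\label{Pt}
\end{gather}
The tensor $\cF_{ab\mu\nu}$ has the form (\ref{curv}) with $\tilde P$ replaced
by $S=\tilde P-\frac12g$, and $\tr S=F/6-2$. From
$D_\nu e_a^\mu=e_{a\nu}V^\mu-V_a\delta^\mu_\nu$ one obtains
\begin{gather}
D_\nu T_a{}^{\mu\nu}=e_a^\mu\,\nabla\!\cdot\!V-\nabla_aV^\mu+3V_aV^\mu,\qquad
\cF_{ab}{}^{\mu\nu}e^b_\nu=2S^\mu{}_a+e_a^\mu\tr S,\label{aux}\\
D_\nu e_{ab}{}^{\mu\nu}=-2(e_a^\mu V_b-e_b^\mu V_a).\label{aux2}
\end{gather}

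By (\ref{aux}), the antisymmetric part of Eq.~(\ref{Ein}) is $dV=0$. Hence
locally
\begin{equation}
V=d\ln\psi,\qquad \psi>0 .
\end{equation}
The connection $\omega$ is then the Levi-Civita connection of the coframe
$\psi\vartheta^a$, and $\tilde P$ is the Schouten tensor of
$\tilde g=\psi^2g$. In particular $F=\psi^2\tilde\cR=\cR-6\Box\psi/\psi$. The
trace of Eq.~(\ref{Ein}) is $2\tr S=\nabla\!\cdot\!V+V^2$, that is,
\begin{equation}
F=12+3\,\Box\psi/\psi .\label{trace}
\end{equation}

By (\ref{aux2}), Eq.~(\ref{Yang}) reads
$D_\nu F_{ab}{}^{\mu\nu}+3(e_a^\mu V_b-e_b^\mu V_a)=0$. The Yang--Mills operator
is conformally covariant, so the first term can be computed with $\tilde g$. The
contracted Bianchi identity of $\tilde g$ then turns the equation into
\begin{equation}
\tilde\nabla_{[\mu}Y_{\nu]\lambda}=0,\qquad
Y=\widetilde{\rm Ric}-\tfrac32\psi^{-2}\tilde g .\label{Cod}
\end{equation}
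The trace of (\ref{Cod}) is $d(\tilde\cR-9\psi^{-2})=0$. Therefore
\begin{equation}
F=9+3\kappa\psi^2\label{F}
\end{equation}
with a constant $\kappa$, and $Y=2\tilde P+\frac\kappa2\tilde g$. The rest of
(\ref{Cod}) says that the Cotton tensor of $\tilde g$ vanishes. Thus $g$ is a
conformal C-space \cite{KNT}. Since $dF=2(F-9)V$, the function $F-9$ vanishes
either everywhere or nowhere.

It remains to take the symmetric trace-free part of Eq.~(\ref{Ein}). In four
dimensions $W_{cd\mu\lambda}W^{cd}{}_\nu{}^\lambda$ is a pure trace. Expanding
the square of $\cF$ gives
\begin{equation}
\Theta=4\,W\circ S+4(\tr S)S^\circ+4(V\otimes V)^\circ .
\end{equation}
The left side of (\ref{Ein}) contributes
$-2(\nabla V)^\circ+6(V\otimes V)^\circ-4S^\circ$. We eliminate $\nabla V$ by
(\ref{Pt}) and use $1+2\tr S=\kappa\psi^2$. The vacuum equations are then
equivalent to $V=d\ln\psi$ together with
\begin{gather}
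\nabla^\lambda(\psi W_{\mu\nu\kappa\lambda})=0,\label{I}\\
\Box\psi=-\psi+\kappa\psi^3,\qquad \cR=3+9\kappa\psi^2,\label{II}\\
2\,W\circ\tilde P+P^\circ+\kappa\psi^2\tilde P^\circ=0 .\label{III}
\end{gather}
No symmetry has been used. For a Robertson--Walker metric, (\ref{trace}),
(\ref{F}) and (\ref{III}) reproduce the cosmological equations of \cite{HM}.

\section{dS solutions with vector torsion}

Suppose that $g$ is an Einstein metric and $V\not\equiv0$. Since $\cR$ is
constant and $\psi$ is not, (\ref{II}) gives $\kappa=0$, $\cR=3$ and
$\Box\psi=-\psi$. The Weyl tensor of an Einstein metric is divergence-free, so
(\ref{I}) becomes
\begin{equation}
W_{\mu\nu\kappa\lambda}V^\lambda=0.\label{WV}
\end{equation}
Where $V^2\ne0$, this says that the electric and magnetic parts of $W$ relative
to $V$ vanish, and so $W=0$. This step goes back to Brinkmann \cite{Brinkmann}.

We claim that $V^2$ cannot vanish on an open set. If it did, $\nabla\psi$ would
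be null there, and nonzero on a smaller open set because $\Box\psi\neq0$. The
Bochner identity would give
\begin{equation}
0=\tfrac12\Box(\nabla\psi)^2=\nabla_\mu\nabla_\nu\psi\,\nabla^\mu\nabla^\nu\psi
+\nabla\psi\cdot\nabla\Box\psi+{\rm Ric}(\nabla\psi,\nabla\psi).
\end{equation}
The last two terms are multiples of $(\nabla\psi)^2=0$. The Hessian annihilates
the null vector $\nabla\psi$, so its square and its trace can be computed on a
spacelike 2-plane orthogonal to $\nabla\psi$. The first term is therefore at
least $\frac12(\Box\psi)^2>0$, a contradiction. Hence $W=0$ on a dense set, and
so everywhere.

Conversely, if $W=0$, $P^\circ=0$ and $\kappa=0$, only (\ref{II}) remains. We
have proved the following, with $R$ restored.

\begin{theorem}\label{thE}
A vacuum with an Einstein metric and vector torsion $V\not\equiv0$ is locally dS
spacetime with $H=1/2R$, and $F=9/R^2$. The vector torsions on this spacetime
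that solve the field equations are exactly those given locally by
\begin{equation}
V=d\ln\psi,\qquad \psi>0,\qquad (\Box+4H^2)\psi=0.\label{KG}
\end{equation}
In particular, the Schwarzschild--dS and Kerr--dS metrics with nonzero mass, and
the Nariai metric, carry no vector torsion.
\end{theorem}

The Riccati equations of \cite{HM} are the symmetric reductions of (\ref{KG}).
In the cosmological case their torsion function is $T_+=-\dot\psi/\psi$, and
$\ddot\psi+3(\dot a/a)\dot\psi=4H^2\psi$. The general solution is a linear
combination of
\begin{align}
k=0:&\quad e^{Ht},\qquad e^{-4Ht};\\
k=1:&\quad u=\sinh Ht,\qquad
\psi_0=1+\frac{u^2}{2(1+u^2)}+\frac32u\arctan u;\label{psi0}\\
k=-1:&\quad u=\cosh Ht,\qquad
1+\frac{u^2}{2(u^2-1)}-\frac32u\,{\rm arcoth}\,u .
\end{align}
For $k=\pm1$ the second solution follows from the first by reduction of order.
These two cases were integrated numerically in \cite{HM}.

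The function $\psi_0$ is bounded below by a positive multiple of $\cosh Ht$. A
mode of (\ref{KG}) with a fixed harmonic on $S^3$ is $O(\cosh Ht)$, since its
equation differs from $\ddot\psi\pm3H\dot\psi=4H^2\psi$ by exponentially small
terms as $t\to\pm\infty$. Adding to $\psi_0$ a small combination of finitely
many modes thus keeps it positive. So the complete dS spacetime carries an
infinite-dimensional family of everywhere smooth vacuum torsions.

\section{Conformally flat solutions}

Now let $W=0$. Equation (\ref{I}) holds identically. If $\kappa=0$, then
(\ref{III}) gives $P^\circ=0$, and we are back in Theorem~\ref{thE}. So let
$\kappa\neq0$.

\subsection{Form of the metric}

Put $w=1+\kappa\psi^2$. We work where $V\ne0$ and $w\ne0$, which is a dense
subset of $\{V\neq0\}$. Equation (\ref{III}) reads
\begin{equation}
wP^\circ=\kappa\,(\psi\nabla d\psi-2\,d\psi\otimes d\psi)^\circ .\label{conf}
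\end{equation}
This is the trace-free Einstein equation for a conformally coupled scalar.
Following Bekenstein \cite{Bek}, we set $\bar g=|w|g$ and
$d\chi=\sqrt{3|\kappa|}\,d\psi/w$. We apply (\ref{Pt}) with $V$ replaced by
$\frac12d\ln|w|$, and use (\ref{conf}) for the trace-free part and (\ref{II})
for the trace. The Schouten tensor of $\bar g$ is then
\begin{equation}
\bar P=\epsilon\,d\chi\otimes d\chi+U\bar g,\qquad
U=U_0-\frac{\epsilon n}6,\qquad U_0=\frac{w^2+4w-4}{8w|w|},
\end{equation}
where $\epsilon=-{\rm sgn}\,\kappa$ and $n=\bar g^{\mu\nu}\chi_\mu\chi_\nu$.
Subscripts on $\chi$ and $U$ denote covariant derivatives for $\bar g$, and
$U_0$ is a nonconstant function of $\chi$. As $\bar g$ is conformally flat, its
Cotton tensor vanishes:
\begin{equation}
\epsilon(\chi_\mu\chi_{\nu\lambda}-\chi_\lambda\chi_{\mu\nu})
+U_\lambda\bar g_{\mu\nu}-U_\mu\bar g_{\nu\lambda}=0 .\label{Cod2}
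\end{equation}
Contraction with $\chi^\nu$ gives $d\chi\wedge d(\epsilon n/2+U)=0$. Since
$\epsilon n/2+U=\epsilon n/3+U_0$, both $n$ and $U$ are functions of $\chi$.
Then (\ref{Cod2}) gives
\begin{equation}
\epsilon\chi_{\mu\nu}=\frac{dU}{d\chi}\,\bar g_{\mu\nu}+m\,\chi_\mu\chi_\nu
\label{Hess}
\end{equation}
for some function $m$. If $n$ vanished on an open set, contracting (\ref{Hess})
with $\chi^\nu$ would give $dU_0/d\chi=0$ there, which is false. So $n\ne0$ on a
dense set.

On that set the level hypersurfaces of $\chi$ are parallel, because $n=n(\chi)$.
By (\ref{Hess}) they are umbilical, with principal curvature depending only on
$\chi$. Hence $\bar g$ is a warped product over an interval, and so is $g$:
\begin{equation}
ds^2=a^2(\eta)\left(\varepsilon\,d\eta^2+d\ell^2\right),\qquad
\psi=\frac{b(\eta)}{a(\eta)},\qquad\varepsilon=\pm1 .\label{warp}
\end{equation}
The 3-metric $d\ell^2$ is Riemannian for $\varepsilon=-1$ and Lorentzian for
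$\varepsilon=1$. The condition $W=0$ says that it is Einstein, so it has
constant curvature $k$.

\subsection{Integration}

Equations (\ref{II}) fix the scalar curvatures of $g$ and $\tilde g$. With a
prime for $d/d\eta$, they become
\begin{equation}
\varepsilon a''=ka-\tfrac12a^3-\tfrac32\kappa ab^2,\qquad
\varepsilon b''=kb-\tfrac32a^2b-\tfrac12\kappa b^3 .\label{ab}
\end{equation}
We have $P^\circ=[a(1/a)''-\varepsilon k](d\eta^2)^\circ$, and the same formula
with $b$ gives $\tilde P^\circ$. After use of (\ref{ab}), Eq.~(\ref{III})
becomes
\begin{equation}
\varepsilon(a'^2+\kappa b'^2)-k(a^2+\kappa b^2)
+\tfrac14(a^4+6\kappa a^2b^2+\kappa^2b^4)=0 .\label{constr}
\end{equation}
This quartic potential is one of the classical separable ones, and it also
occurs in cosmology with a conformally coupled scalar \cite{MPSS}. Put
\begin{equation}
Z_\pm=a\pm\sqrt\kappa\,b .
\end{equation}
These are real for $\kappa>0$ and complex conjugate for $\kappa<0$. Equations
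(\ref{ab}) and (\ref{constr}) become
\begin{equation}
\varepsilon Z_\pm''=kZ_\pm-\tfrac12Z_\pm^3,\qquad \cE_++\cE_-=0,\label{Z}
\end{equation}
where $\cE_\pm=\varepsilon Z_\pm'^2-kZ_\pm^2+\frac14Z_\pm^4$ are constants. The
constant solutions of the differential equation are $Z=0$ and $Z^2=2k$. The
others are
\begin{equation}
Z_\pm^2=\frac{4k}3-4\varepsilon\,\wp(\eta-\eta_\pm),\qquad
g_2=\frac{4k^2}3+\cE_\pm,\qquad
g_3=-\varepsilon k\Big(\frac{8k^2}{27}+\frac{\cE_\pm}3\Big),\label{wp}
\end{equation}
where $\wp$ is the Weierstrass function with invariants $g_2,g_3$, possibly
degenerate, and $\eta_\pm$ are complex constants.

\begin{theorem}\label{thC}
Consider a conformally flat vacuum with vector torsion $V\not\equiv0$. If $F$ is
constant, it is one of the dS solutions (\ref{KG}). Otherwise, near each point
of an open dense subset of $\{V\neq0\}$, it has the form (\ref{warp}) with
\[
a=\tfrac12(Z_++Z_-),\qquad \sqrt\kappa\,\psi=\frac{Z_+-Z_-}{Z_++Z_-},
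\]
where $Z_\pm$ solve (\ref{Z}). Conversely, every solution of (\ref{Z}) with
$a>0$ and $\psi>0$ is a vacuum.
\end{theorem}

A Robertson--Walker universe with homogeneous, isotropic, parity-even torsion
has $V=-T_+dt$. It is therefore of the form (\ref{warp}) with $\varepsilon=-1$
from the start. Equations (\ref{KG}) and (\ref{Z}) give all such empty
universes. The first result of \cite{HM} is the case $\kappa=0$.

That result fails if $F$ is allowed to vary. Take $\varepsilon=-1$, $k=0$,
$\kappa=1$, $Z_+=2/(1-\eta)$ and $Z_-=-2/(1+\eta)$, with $0<\eta<1$. In cosmic
time $t=-\ln(1-\eta^2)$,
\begin{equation}
a=2\sqrt{e^{2t}-e^t},\qquad T_+=\frac1{2(e^t-1)},\qquad
F=9+\frac3{1-e^{-t}} .
\end{equation}
This empty universe starts with $a\propto t^{1/2}$ and begins to accelerate at
$e^t=(3+\sqrt5)/4$. It tends to the torsion-free dS spacetime with $H=1/R$.

\section{Solutions with spherically symmetric torsion}

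Away from a centre, a spherically symmetric metric can be written as
\begin{equation}
ds^2=r^2\left(\gamma+d\Sigma^2\right).\label{sph}
\end{equation}
Here $\gamma$ is any two-dimensional Lorentzian metric, and $r>0$ and $V$ are a
function and a 1-form on that surface. We let $d\Sigma^2$ have any constant
curvature $k$, so that plane and hyperbolic symmetry are included. In this
section $\nabla$ and the dot product refer to $\gamma$.

\subsection{Reduced equations}

Let $3z$ be the scalar curvature of the product metric $\gamma+d\Sigma^2$. Its
Weyl tensor is $z$ times a parallel tensor, whose sectional values are $\frac12$
on the two factors and $-\frac14$ on mixed planes. Put $y=\psi r$. By conformal
covariance, (\ref{I}) says that $yz$ is constant:
\begin{equation}
z=c/y .\label{c}
\end{equation}
So $W$ vanishes either everywhere or nowhere. We shall show that $c\neq0$ forces
$V=0$.

Introduce
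\begin{equation}
s=r^2,\quad v=\kappa y^2,\quad \alpha=v-z,\quad\beta=v+2z,\quad
p=d\ln r,\quad q=d\ln y .
\end{equation}
Then $V=q-p$, $d\alpha=(\alpha+\beta)q$ and $d\beta=2\alpha q$. Write
$f=q\cdot q$, $h=p\cdot q$ and $l=p\cdot p$. Equations (\ref{II}) become
\begin{equation}
\nabla\!\cdot\!p+l=A\equiv\tfrac12(z-s-3v),\qquad
\nabla\!\cdot\!q+f=B\equiv\tfrac12(z-3s-v).\label{AB}
\end{equation}
Let $\xi_p$ and $\xi_q$ be the $\gamma$-trace-free parts of
$p\otimes p-\nabla p$ and $q\otimes q-\nabla q$, and let $I=\gamma-d\Sigma^2$.
The product metric has trace-free Schouten tensor $(\frac38z-\frac12k)I$. With
(\ref{AB}) this gives
\begin{gather}
P^\circ=\xi_p+\tfrac12(l-l_0)I,\qquad
\tilde P^\circ=\xi_q+\tfrac12(f-f_0)I,\\
l_0=k-\tfrac12z-\tfrac14(s+3v),\qquad f_0=k-\tfrac12z-\tfrac14(3s+v).
\end{gather}
For the product metric $W\circ I=zI$ and $W\circ\xi_q=-\frac12z\xi_q$. Hence
(\ref{III}) splits into
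\begin{equation}
\alpha\xi_q+s\xi_p=0,\qquad \beta(f-f_0)+s(l-l_0)=0 .\label{split}
\end{equation}
We solve these by a trace-free symmetric tensor $\zeta$ and a function $J$:
\begin{equation}
\xi_q=s\zeta,\qquad\xi_p=-\alpha\zeta,\qquad f=f_0-sJ,\qquad l=l_0+\beta J .
\label{J}
\end{equation}
Equations (\ref{AB}) and (\ref{J}) determine the Hessians,
\begin{equation}
\nabla q=q\otimes q-s\zeta+(\tfrac12B-f)\gamma,\qquad
\nabla p=p\otimes p+\alpha\zeta+(\tfrac12A-l)\gamma .\label{H}
\end{equation}
It follows that $df=Bq-2s\,\zeta q$, $dl=Ap+2\alpha\,\zeta p$ and
\begin{equation}
dh-h(p+q)=(\tfrac12A-l)q+(\tfrac12B-f)p+\alpha\,\zeta q-s\,\zeta p .\label{dh}
\end{equation}
Inserting (\ref{J}) into the expressions for $df$ and $dl$ gives
\begin{align}
2\zeta q&=dJ+2Jp-\tfrac32(q-p),\label{zq}\\
2\alpha\,\zeta p&=\beta\,dJ+2\alpha Jq+\tfrac12(z-3v)(q-p).\label{zp}
\end{align}
In the next two subsections $c\ne0$.

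\subsection{The case $p\wedge q\neq0$}

Suppose that $p\wedge q\ne0$ on an open set. We use $y$ and $r$ as coordinates,
restrict to $\alpha\ne0$, and write $dJ=J_1q+J_2p$. Equations (\ref{zq}) and
(\ref{zp}) give the matrix of $\zeta$ in the basis $q,p$. Its trace vanishes, so
\begin{equation}
\alpha J_1+\beta J_2=-z .\label{lin}
\end{equation}
This equation is linear. Its characteristics are the curves on which
$\tau=ry/\alpha$ is constant, and its general solution is
\begin{equation}
J=\varphi(\tau)-\tfrac13\ln\left|\kappa-c/y^3\right| .
\end{equation}
The symmetry $p\cdot\zeta q=q\cdot\zeta p$ gives
\begin{equation}
(2J_1-3)h=\Big(2J+\frac{2\beta J_1+z-3v}{2\alpha}\Big)(f_0-sJ)
-\Big(2J+J_2+\frac32\Big)(l_0+\beta J).\label{symm}
\end{equation}

Now restrict everything to one characteristic, parametrized by $y$. On it
$J_2=\tau\,d\varphi/d\tau$ is constant. The quantities
$J_1=-(z+\beta J_2)/\alpha$, $s=\tau^2\alpha^2/y^2$ and $dJ/dy$ are rational
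functions of $y$. On the other hand $J$ is transcendental over the rational
functions, since $c\ne0$. We may therefore compare coefficients of powers of
$J$.

The coefficient of $J^2$ on the right of (\ref{symm}) is $-2(s+\beta)$. It is
not zero, because $s$ has a pole of order four at $y=0$ and $\beta$ has a simple
pole. So $2J_1-3\not\equiv0$, and $h$ is a quadratic polynomial in $J$ with
leading coefficient
\begin{equation}
h_2=\frac{2\alpha(s+\beta)}{2z+2\beta J_2+3\alpha}.
\end{equation}
By (\ref{J}), (\ref{zq}) and (\ref{zp}), the right side of (\ref{dh}) has degree
at most one in $J$. The left side is $ry\,d(h/ry)$, and $ry=\tau\alpha$. The
coefficient of $J^2$ thus shows that $h_2/\alpha$ is constant. But the numerator
of $h_2/\alpha$ has a pole of order four at $y=0$, and its denominator has at
most a simple pole. This contradiction shows that $p\wedge q=0$ everywhere.

\subsection{The case $p\wedge q=0$}

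If $q=0$ on an open set, then $z$ and $v$ are constant there and $B=0$. So $s$
is constant, $p=0$ and $V=0$.

Where $q\ne0$ we have $s=s(y)$ and $p=\sigma q$, with $\sigma=s'/2s$. From here
on a prime means $y\,d/dy$. We insert
$\nabla p=\sigma\nabla q+\sigma'q\otimes q$ into (\ref{H}). The trace, and the
trace-free part applied to $q$, give
\begin{gather}
f(\sigma'+\sigma^2-\sigma)=A-\sigma B,\label{s1}\\
2(\alpha+s\sigma)\zeta q=\left[A-\sigma B+2f\sigma(1-\sigma)\right]q .\label{s2}
\end{gather}
Eliminating $dJ$ between (\ref{zq}) and (\ref{zp}) gives
\begin{equation}
2(\beta-\alpha\sigma)\zeta q=
\left[2J(\beta\sigma-\alpha)-\tfrac72z(1-\sigma)\right]q .\label{s3}
\end{equation}
Finally, $l=\sigma^2f$ and (\ref{J}) give
\begin{equation}
Nf=M,\qquad NJ=\sigma^2f_0-l_0,\qquad\text{where}\quad
N=\beta+s\sigma^2,\quad M=\beta f_0+sl_0 .
\end{equation}
We multiply (\ref{s1}) by $N$. We also eliminate $\zeta q$ between (\ref{s2})
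and (\ref{s3}) and multiply the result by $N$. This leaves two equations for the
single function $s(y)$:
\begin{equation}
M(\sigma'+\sigma^2-\sigma)=N(A-\sigma B),\label{ode}
\end{equation}
\begin{align}
\Pi\equiv{}&(\beta-\alpha\sigma)\left[N(A-\sigma B)+2M\sigma(1-\sigma)\right]
\nonumber\\
&-(\alpha+s\sigma)\left[2(\beta\sigma-\alpha)(\sigma^2f_0-l_0)
-\tfrac72zN(1-\sigma)\right]=0 .\label{Pi}
\end{align}
We have not divided by $f$ or $N$, so timelike, spacelike and null $q$ are all
covered. The Appendix shows that (\ref{ode}) and (\ref{Pi}) imply $\sigma=1$.
Then $V=(1-\sigma)q=0$. Thus $V$ vanishes on a dense set, and so everywhere.

\subsection{The Birkhoff theorem}

The torsion-free case is known \cite{HM2}, and it also follows at once from the
equations above. If $V\equiv0$, then (\ref{II}) gives $s=v$ and $\cR=12$.
Equations (\ref{split}) become $(2v-z)\xi_q=0$ and $(v+z)(f-f_0)=0$. Neither
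coefficient vanishes on an open set: this is clear where $dy\ne0$, and on an
open set with $y$ constant $B=0$ gives $z=4v>0$. So $g$ is Einstein. For $k=1$
it is locally Schwarzschild--dS or Nariai, by the Birkhoff theorem of general
relativity \cite{SW}.

\begin{theorem}\label{thB}
Let a vacuum with vector torsion have spherical, plane or hyperbolic symmetry,
as in (\ref{sph}). Then one of the following holds.
\begin{enumerate}
\item[(i)] The torsion vanishes and ${\rm Ric}=\Lambda g$. In the spherical case
the spacetime is locally Schwarzschild--dS (possibly with zero mass) or Nariai.
\item[(ii)] The metric is dS with $H=1/2R$, $F=9/R^2$, and the torsion is given
by (\ref{KG}).
\item[(iii)] The curvature scalar $F$ is not constant, the metric is conformally
flat, and the solution belongs to the elliptic family of Theorem~\ref{thC}.
\end{enumerate}
\end{theorem}

For the static, spherically symmetric ansatz of \cite{HM}, case (iii) cannot
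occur. Indeed, $F$ depends only on $r$, and by (\ref{F}) so does $\psi$. Its
level sets would be metric products of a line and a round sphere, whereas in
(\ref{warp}) they have constant curvature. This recovers the second result of
\cite{HM} and extends it to purely radial torsion.

\section{Concluding remarks}

A vector torsion in vacuum is the gradient of a scalar, and the field equations
reduce to (\ref{I})--(\ref{III}). We have solved them when the metric is
Einstein, when it is conformally flat, and when the fields are spherically
symmetric. In each case nonzero torsion forces the Weyl tensor to vanish. In
particular, a spherical vacuum with nonzero Weyl tensor, such as the field of a
central mass, cannot be dressed with vector torsion, even a time-dependent one.

The dS solutions of \cite{HM} are different solutions of the one linear equation
(\ref{KG}) on the same spacetime. This clarifies their behaviour at the horizon.
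The elementary static solution given there has torsion functions
$T_0=4H^2r/\sqrt{1-H^2r^2}$ and $T_1=4H/\sqrt{1-H^2r^2}$. It corresponds to
\begin{equation}
\psi=\left(e^{Ht}\sqrt{1-H^2r^2}\right)^{-4}=e^{-4Ht_p},
\end{equation}
where $t_p$ is the time of the flat slicing. It is therefore the $k=0$ solution
with constant $T_+=4H$, and it extends smoothly through the future horizon. The
divergence of $T_0$ and $T_1$ there is due to the static frame. So the horizon
singularity reported in \cite{HM} is not always intrinsic.

Two questions are left open. We have not decided whether nonzero vector torsion
forces $W=0$ when there is no symmetry and the metric is not Einstein. We have
also not treated the axial and tensor parts of the torsion, for which further
solutions exist \cite{HM3}.

\appendix
\section{Solution of Eqs.~(\ref{ode}) and (\ref{Pi})}

Let $s(y)>0$ solve (\ref{ode}) and (\ref{Pi}) on an interval, with $z=c/y$,
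$c\ne0$ and $v=\kappa y^2$. We show that $\sigma=1$ on a subinterval. Since this
applies to every interval, $\sigma=1$ throughout.

We may assume that $s$ is analytic. Indeed, where $M\ne0$, (\ref{ode}) is an
analytic second-order equation for $s$. If $M\equiv0$, then $s$ is an algebraic
function of $y$, and is analytic on a subinterval. Thus $y$, $s$ and $\sigma$
generate a field of meromorphic functions, and $s$ is either transcendental or
algebraic over $\mathbb C(y)$. In each case we expand in Puiseux series. The
equations remain valid for the series, because a derivation extends uniquely to
an algebraic extension.

We shall twice meet the situation in which $s$ dominates $z$, $v$ and $k$,
$\sigma$ tends to a constant $\sigma_0\neq0$, and $\sigma'\to0$. Then
$M\sim-s^2/4$ and $N\sim s\sigma_0^2$. The terms of order $s^2$ in (\ref{ode})
give $-\frac14(\sigma_0^2-\sigma_0)=\frac12\sigma_0^2(3\sigma_0-1)$, that is,
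\begin{equation}
\sigma_0=\tfrac12\quad\text{or}\quad\sigma_0=-\tfrac13 .\label{roots}
\end{equation}

\subsection{$s$ is transcendental over $\mathbb C(y)$}

The polynomial $\Pi$ has degree four in $\sigma$ and degree two in $s$. Write
$\Pi=s^2\Pi_2(\sigma)+s\Pi_1(\sigma)+\Pi_0(\sigma)$. Using $\beta-\alpha=3z$,
one finds
\begin{align}
\Pi_2&=\tfrac12\sigma\left[(\beta-\alpha)(1+\sigma)(3\sigma^2-1)
+7z\sigma^2(1-\sigma)\right]
=\tfrac12z\sigma\,(2\sigma^3+16\sigma^2-3\sigma-3),\\
\Pi_1(0)&=\tfrac12(\alpha^2-\beta^2)=-\tfrac32z(\alpha+\beta).
\end{align}
Hence $\sigma$ is algebraic over $\mathbb C(y,s)$. Expand it at $s=\infty$, with
coefficients algebraic in $y$. The prime acts on the series as
$y\partial_y+2\sigma s\,\partial_s$. As $\Pi_2$ has the full degree four,
$\sigma$ tends to a root $\sigma_0$ of $\Pi_2$. This root is a constant, so
$\sigma'\to0$.

If $\sigma_0\ne0$, then (\ref{roots}) holds. But the cubic factor of $\Pi_2$
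equals $-\frac14$ at $\frac12$ and $-\frac8{27}$ at $-\frac13$, a contradiction.

If $\sigma_0=0$, then $\Pi=0$ gives $\sigma=\sigma_1/s+o(1/s)$ with
$\sigma_1=-(\alpha+\beta)$. Now $N\to\beta$, and the terms of order $s$ in
(\ref{ode}) give $\sigma_1'-\sigma_1=2\beta$. Direct differentiation gives
$\sigma_1'-\sigma_1=-2\alpha$. Therefore $\alpha+\beta=2\kappa y^2+c/y$ vanishes
identically, which is impossible.

\subsection{$s$ is algebraic over $\mathbb C(y)$}

Expand at $y=0$. Then $s\sim s_0y^{2\sigma_0}$ with $s_0\ne0$ and $\sigma_0$
rational, and $\sigma\to\sigma_0$, $\sigma'\to0$. The quantities $v$ and $k$ are
negligible against $z$. There are three cases.

(a) $\sigma_0<-\frac12$. Here $s$ dominates $z$, and (\ref{roots}) gives a
contradiction.

(b) $\sigma_0=-\frac12$. Let $s/z\to\rho$. To leading order
\begin{gather*}
\alpha=-z,\qquad\beta=2z,\qquad N=(2+\tfrac14\rho)z,\\
M=-(1+2\rho+\tfrac14\rho^2)z^2,\qquad A-\sigma B=\tfrac14(3-5\rho)z .
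\end{gather*}
Equation (\ref{ode}) becomes $N(A-\sigma B)=\frac34M$, or
\begin{equation}
2\rho^2+13\rho-36=0 .\label{r1}
\end{equation}
We use this in the first bracket of $\Pi$, and note that
$\beta\sigma-\alpha=o(z)$. The terms of order $z^3$ give
$\frac98(1+2\rho+\frac14\rho^2)=\frac{21}4(1+\frac12\rho)(2+\frac14\rho)$, or
\begin{equation}
2\rho^2+23\rho+50=0 .\label{r2}
\end{equation}
A common root of (\ref{r1}) and (\ref{r2}) would be $\rho=-43/5$. But
(\ref{r1}) has discriminant $457$, so it has no rational root.

(c) $\sigma_0>-\frac12$. Now $s=o(z)$, and
\[
\alpha\sim-z,\quad\beta\sim N\sim2z,\quad M\sim-z^2,\quad
A\sim B\sim\tfrac12z,\quad f_0\sim-\tfrac12z .
\]
Equation (\ref{ode}) gives $(1-\sigma_0)^2=0$. Thus $s=O(y^2)$. Put
$\delta=1-\sigma$ and $\Delta=v-s$, so that $\delta\to0$ and $\Delta=O(y^2)$. We
have exactly
\begin{equation}
A-\sigma B=-\Delta+B\delta,\qquad
\sigma^2f_0-l_0=\tfrac12\Delta-(1+\sigma)f_0\delta .
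\end{equation}
Substituting these in (\ref{Pi}) gives
\begin{equation}
\Pi=-z^2\left[(3+o(1))\Delta+(4+o(1))z\delta\right].
\end{equation}
Suppose that $\delta\not\equiv0$, with leading power $y^\nu$. Then
$\Delta\sim-\frac43z\delta$. The left side of (\ref{ode}) is asymptotic to
$(\nu+1)z^2\delta$, and the right side to
$2z(\frac43+\frac12)z\delta=\frac{11}3z^2\delta$. So $\nu=\frac83$, and $\Delta$
has leading power $y^{5/3}$. This contradicts $\Delta=O(y^2)$.

Hence $\delta\equiv0$, that is, $\sigma=1$.

\end{document}
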